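\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\m}{\mathfrak m}
\newcommand{\dd}{\,\mathrm d}

\title{Recovery of an Obstacle in an Unknown Medium\\ from a Single Passive Measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the determination of a Dirichlet obstacle in $\R^d$, $d\ge2$, from one solution of a wave, heat or multi-term time-fractional equation, recorded on a small open set at late times. The coefficients and orders of the time derivatives, the initial data and the space-time source are all unknown. We prove that in even dimensions every nonzero record determines the obstacle. In odd dimensions the same holds under an arithmetic condition on the orders. For a single order $\alpha$ the condition is sharp: uniqueness fails exactly when $\alpha=2m/n$ with $n$ odd. For the excitation used in photoacoustic tomography there is no exception, and every nonzero initial pressure determines the obstacle in an unknown bounded measurable sound speed. No sign, genericity or non-trapping condition is imposed, and the boundary of the obstacle may be rough. The proof rests on a convergent low-frequency expansion whose singular part cannot vanish and begins with a harmonic function.
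\end{abstract}

\section{Introduction}

Let $d\ge2$, write $B_r=\{x\in\R^d:|x|<r\}$, and fix $R>0$. By an \emph{obstacle} we mean a compact set $K\subset B_R$, possibly empty, which is the closure of its interior and whose complement $\Omega=\R^d\setminus K$ is connected. Let $0<\alpha_1<\dots<\alpha_J\le2$, and let $\rho_1,\dots,\rho_J\in L^\infty(\Omega)$ satisfy
\begin{equation}\label{eq:rho}
\rho_j\ge0,\qquad \sum_{j=1}^J\rho_j\ge c>0,\qquad \rho_j(x)=b_j\quad\text{for }|x|>R,
\end{equation}
with constants $c$ and $b_j$. We are interested in the problem
\begin{equation}\label{eq:main}
\begin{cases}
\sum_{j=1}^J\rho_j(x)\partial_t^{\alpha_j}u-\Delta u=F&\text{in }\Omega\times(0,\infty),\\
u=0&\text{on }\partial K\times(0,\infty),\\
u=\varphi,\quad\text{and}\quad\partial_tu=\psi\ \text{ if }\alpha_J>1,&\text{in }\Omega\times\{0\}.
\end{cases}
\end{equation}
Here $\partial_t^\alpha$ is the ordinary derivative for $\alpha=1,2$, and otherwise the Caputo derivative
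\[
\partial_t^\alpha u(t)=\frac1{\Gamma(n-\alpha)}\int_0^t(t-\tau)^{n-1-\alpha}u^{(n)}(\tau)\dd\tau,\qquad n=\lceil\alpha\rceil.
\]
The data $\varphi,\psi\in L^2(\Omega)$ and $F\in L^1(0,\infty;L^2(\Omega))$ are real valued. They are localized, in the sense that for some $T_1>0$
\begin{equation}\label{eq:supp}
\varphi=\psi=0\ \text{ and }\ F=0\quad\text{for }|x|>R,\qquad F=0\quad\text{for }t>T_1.
\end{equation}

With one term of order two and $\rho$ the inverse square of the sound speed, \eqref{eq:main} describes acoustic waves outside a sound-soft body. Order one gives heat conduction or diffusion around an absorbing body, and non-integer orders give anomalous diffusion. Several terms allow for damping and power-law attenuation. Since $\rho_j$ may vanish on part of $\Omega$, the type of the equation may change from place to place.

The inverse problem that we address is to find $K$ from the record
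\[
u|_{U\times I},
\]
where $U\subset\R^d\setminus\overline{B_R}$ is a nonempty bounded open set and $I$ is a time interval. The measurement is passive: the observer neither chooses nor knows $\varphi$, $\psi$ and $F$. The coefficients $\rho_j$, the orders $\alpha_j$ and their number are not known either. Both the source and the inhomogeneity may enclose the obstacle completely, so unique continuation does not carry the record up to $\partial K$. The question is whether they can then disguise one obstacle as another.

Earlier uniqueness results remove one of these two difficulties. When the excitation is known, an obstacle buried in an unknown medium is determined by one plane wave at all frequencies. This was shown through low-frequency asymptotics by Liu and Liu \cite{LL}, and for Maxwell's system by Deng, Liu and Liu \cite{DLL}. See also \cite{O} for many boundary measurements, and \cite{K} for diffusion equations with a specially designed input. At a single frequency, even a known plane wave does not suffice \cite{Sch}. When the excitation is unknown, the closest result is that of Hu, Kian and Zhao \cite[Theorem 2.1]{HKZ}. For the wave equation in $\R^3$, they recover a $C^3$ obstacle and a source $\eta(t)f(x)$. They assume that the speed and $\eta$ are known, and that the two sources under comparison agree on a connected open set leading from the exterior to the vicinity of the obstacles. For general space-time sources they use a family of experiments in different known media.

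The case in which both the source and the medium are unknown has been studied mainly in photoacoustic tomography, without an obstacle. The joint problem is unstable after linearization \cite{SU}, and uniqueness has been proved under structural or monotonicity assumptions \cite{LU,KU,KL,M}. For fractional diffusion in a bounded domain, Jin and Kian \cite{JK} recover the order when the medium, the source and an obstacle are unknown, under sign conditions on the data. The obstacle itself is not determined there.

We define solutions through the Laplace transform, as is customary for fractional equations \cite{KY}. Set
\begin{equation}\label{eq:P}
P(x,s)=\sum_j\rho_j(x)s^{\alpha_j},\qquad
g(s)=\widehat F(s)+\sum_j\rho_js^{\alpha_j-1}\varphi+\sum_{\alpha_j>1}\rho_js^{\alpha_j-2}\psi .
\end{equation}

\begin{definition}\label{def:sol}
A solution of \eqref{eq:main} is an $H_0^1(\Omega)$-valued distribution $u$ on $\R$, supported in $[0,\infty)$, whose Laplace transform exists for large $\operatorname{Re}s$ and satisfies there
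\begin{equation}\label{eq:lap}
(P(\cdot,s)-\Delta)\widehat u(s)=g(s)\quad\text{in }\Omega.
\end{equation}
\end{definition}

\begin{definition}
We call $(K,(\alpha_j),(\rho_j),\varphi,\psi,F)$ an \emph{admissible tuple} if $K$ is an obstacle and the other entries satisfy the assumptions above, including \eqref{eq:rho} and \eqref{eq:supp}. Its \emph{background symbol} and its \emph{lowest background order} are
\[
p(s)=\sum_jb_js^{\alpha_j},\qquad \beta=\min\{\alpha_j:b_j>0\}.
\]
\end{definition}

Each admissible tuple has exactly one solution (Proposition \ref{prop:an}). When two tuples are compared, a superscript $k=1,2$ marks the objects belonging to each. They may have different numbers of terms. A \emph{window} is an interval $I=(T,\infty)$ with any $T\ge0$. If all orders in both tuples are less than two, then every nonempty open subinterval of $(T_1,\infty)$, however short, also counts as a window. Our main result is the following.

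\begin{theorem}\label{thm:main}
Consider two admissible tuples, and let $\Lambda$ be the additive subgroup of $\R$ generated by $1$ and by all their orders. Assume that
\begin{itemize}
\item[\rm(i)] $d$ is even, or
\item[\rm(ii)] $d$ is odd and $\beta^k/2\notin\Lambda$ for at least one $k$.
\end{itemize}
If, for some window $I$,
\begin{equation}\label{eq:data}
u^1=u^2\not\equiv0\quad\text{in }U\times I,
\end{equation}
then $K^1=K^2$ and $p^1=p^2$.
\end{theorem}

Thus, apart from its localization, all that is asked of the excitation is that something is recorded. The theorem covers the wave equation in the plane. In every dimension it covers the heat equation, and the damped wave equation with positive background damping, since $\Lambda=\Z$ and $\beta=1$ for both. For equations with a single order, it gives a complete answer. Let
\[
\mathcal E=\{2m/n\in(0,2]:\ m,n\in\mathbb N,\ n\text{ odd}\}.
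\]

\begin{theorem}\label{thm:single}
Consider admissible tuples with $J=1$.
\begin{itemize}
\item[\rm(i)] If $d$ is even, or if at least one of the two orders is not in $\mathcal E$, then \eqref{eq:data} implies that the obstacles coincide and that the orders coincide.
\item[\rm(ii)] Let $d$ be odd and $\alpha\in\mathcal E$. There is $F\in C_c^\infty((B_R\setminus\overline{B_{R/2}})\times(0,T_1))$ such that the solution with $\varphi=\psi=0$ is the same for all obstacles $K\subset B_{R/2}$ and all admissible $\rho$ equal to $1$ outside $B_{R/2}$. Its record is nonzero for $I=(0,\infty)$, and for every window if $\alpha<2$.
\end{itemize}
\end{theorem}

The wave equation in $\R^3$ is among the exceptional cases. The exception disappears if the time profile of the excitation is known, as it is in photoacoustic tomography.

\begin{theorem}\label{thm:pat}
Let $d\ge2$. Consider two admissible tuples with $J=1$, the same order $\alpha\in(0,2]$ and the same background constant. Assume that
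\begin{itemize}
\item[\rm(a)] $F^k=0$ and $\psi^k=0$ for $k=1,2$, and $\varphi^1\not\equiv0$, or
\item[\rm(b)] $\varphi^k=\psi^k=0$ and $F^k=\eta(t)f^k(x)$ for $k=1,2$, with $\eta\not\equiv0$ and $f^1\not\equiv0$.
\end{itemize}
Let $\Sigma$ be a nonempty relatively open subset of $\partial B_{R_1}$, where $R_1>R$. If $u^1=u^2$ on $\Sigma\times(0,\infty)$, then $K^1=K^2$. If in addition $\rho^1\le\rho^2$, then $\rho^1=\rho^2$, $\varphi^1=\varphi^2$ and $F^1=F^2$.
\end{theorem}

We know of no earlier uniqueness result for an obstacle surrounded by an arbitrary unknown source and an arbitrary unknown speed. Theorem \ref{thm:pat} removes from the obstacle statement of \cite[Theorem 2.1]{HKZ} the knowledge of the speed, the conditions on the position of the sources, and the smoothness of the boundary. For the Laplacian, its last assertion also extends the theorem of Kian and Uhlmann on ordered speeds \cite[Corollary 2.1]{KU}. That theorem concerns odd dimensions without an obstacle, and it assumes exponential local energy decay and a continuous difference of the speeds.

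The proof works with the expansion of $\widehat u(s)$ at $s=0$, which encodes the large-time behavior of $u$. The source and the medium contribute only powers $s^a$ with $a\in\Lambda$. Propagation to infinity adds logarithms in even dimensions, and the power $s^{\beta/2}$ in odd dimensions. We show that such singular terms are present whenever the source radiates. The first of them has a harmonic coefficient that vanishes on $K$, and this function determines $K$.

Several ingredients come from earlier work. Passing from a short late window to a nonvanishing asymptotic term by analyticity in time is the technique of \cite{JK}. For the photoacoustic problem in $\R^3$, Kian and Uhlmann \cite{KU} observed and used that the first nonzero even time moment of $u$ is harmonic. Proposition \ref{prop:sing} is a counterpart of this fact for general sources, orders and dimensions. Low-frequency expansions with logarithms are classical \cite{V}, and convergent versions are developed in \cite{MS}. The last step of the proof is Schiffer's argument \cite{CK}, adapted to rough boundaries.

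Section \ref{sec:prelim} establishes the analyticity and the low-frequency expansion of solutions. Section \ref{sec:proof} proves the uniqueness statements. Section \ref{sec:ex} proves Theorem \ref{thm:single}(ii) and discusses the remaining hypotheses. Functions in $H^1_0(\Omega)$ are extended by zero to $\R^d$, and $\cL(X,Y)$ denotes the bounded operators from $X$ to $Y$. We fix a ball $B$, centered at the origin, that contains $\overline{B_R}$ and the closure of the observation set. We also fix $\chi\in C_c^\infty(B)$ equal to $1$ near $\overline{B_R}$. The set $D=B\setminus K$ is connected, since paths in $\Omega$ can be retracted radially into it.

\section{Preliminary properties}\label{sec:prelim}

In this section the admissible tuple is fixed.

\subsection{Series in powers and logarithms}

We need a convergent version of grid-based series \cite{H}, and include the short proofs. Put $L=\log(1/s)$ for $0<s<1$. A \emph{monomial} is a function $\m=s^aL^n$ with $a\in\R$ and $n\in\Z$. It is \emph{small} if it tends to $0$ as $s\to0^+$. Of two distinct monomials, one is a small monomial times the other.

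For a Banach space $X$, let $\cS(X)$ be the set of germs at $s=0^+$ of the form
\begin{equation}\label{eq:grid}
f=\m_0\,\Phi(\m_1,\dots,\m_N).
\end{equation}
Here $\m_0$ is a monomial, $\m_1,\dots,\m_N$ are small monomials, and $\Phi$ is a power series with coefficients in $X$ that converges absolutely near the origin. Collecting equal monomials gives a series $f=\sum_\m f_\m\m$, absolutely convergent for small $s$.

\begin{lemma}\label{lem:S}
The following properties hold.
\begin{itemize}
\item[\rm(i)] The classes $\cS$ are preserved by sums and by bounded linear and bilinear maps.
\item[\rm(ii)] The coefficients $f_\m$ depend only on $f$, and every subseries belongs to $\cS(X)$. If $f\ne0$, then \eqref{eq:grid} can be chosen with $\Phi(0)\ne0$. In that case $f/\m_0\to\Phi(0)$, and we call $\m_0$ and $\Phi(0)$ the leading monomial and the leading coefficient.
\item[\rm(iii)] If $f\in\cS(X)$ tends to $x_0$, and $\Theta$ is an analytic map from a neighborhood of $x_0$ to a Banach space $Y$, then $\Theta(f)\in\cS(Y)$. In particular, operator-valued germs with an invertible limit, and nonzero scalar germs, have inverses in $\cS$.
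\end{itemize}
\end{lemma}

\begin{proof}
In (i) only sums need a comment. We factor out the larger prefactor and, if the two prefactors differ, use their small quotient as a new variable.

For (ii), assign the total coefficient of each monomial to one of the multi-indices producing it. The new power series still converges absolutely at $(\m_1(s_0),\dots,\m_N(s_0))$ for small $s_0$, and so do all its subseries. Suppose that some coefficient is nonzero. By Dickson's lemma, the support of the new series has finitely many minimal elements $\gamma_1,\dots,\gamma_r$ for the componentwise order. Hence $\Phi(z)=\sum_iz^{\gamma_i}\Phi_i(z)$ with convergent series $\Phi_i$ and $\Phi_i(0)\ne0$. The $\gamma_i$ produce distinct monomials. Factoring out the largest of them gives \eqref{eq:grid} with $\Phi(0)\ne0$, so that $f\ne0$. Applied to the difference of two representations, this proves that the coefficients are unique.

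In (iii), either $f=x_0$, or the leading monomial of $f-x_0$ is small. Thus $f-x_0$ is a convergent power series in small monomials without constant term, and it can be substituted into the Taylor series of $\Theta$. A nonzero scalar germ is inverted after division by its leading monomial.
\end{proof}

By (i) and (ii), a germ with values in a closed subspace has its coefficients in that subspace.

Let $\Lambda$ be any additive subgroup of $\R$. We call $f\in\cS(X)$ \emph{$\Lambda$-regular} if its series contains only monomials $s^a$ with $a\in\Lambda$. The operations in Lemma \ref{lem:S}(i) and (iii) preserve this property. The \emph{singular part} $\Pi f$ is the subseries formed by all other monomials. Multiplication by $s^a$, $a\in\Lambda$, preserves both kinds of monomials. Therefore, for any bounded bilinear product,
\begin{equation}\label{eq:Pi}
\Pi(f_1f_2)=f_1\,\Pi f_2\quad\text{if $f_1$ is $\Lambda$-regular}.
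\end{equation}

\subsection{Existence and analyticity of solutions}

\begin{proposition}\label{prop:an}
Problem \eqref{eq:main} has a unique solution $u$. Its Laplace transform extends holomorphically to $\operatorname{Re}s>0$ and solves \eqref{eq:lap} there. If $\alpha_J<2$, then $u$ is an analytic function of $t\in(T_1,\infty)$ with values in $H_0^1(\Omega)$.
\end{proposition}

\begin{proof}
Let $s=|s|e^{i\theta}\neq0$ with $|\theta|<\theta_0:=\min(\pi,\pi/\alpha_J)$. Since $|\alpha_j-\alpha_J/2|\le\alpha_J/2$, condition \eqref{eq:rho} gives
\[
\operatorname{Re}\Big(e^{-i\alpha_J\theta/2}\int_\Omega\big(|\nabla w|^2+P(x,s)|w|^2\big)\dd x\Big)
\ge\cos\frac{\alpha_J\theta}2\int_\Omega\big(|\nabla w|^2+c\min(1,|s|^2)|w|^2\big)\dd x .
\]
By the Lax--Milgram lemma, \eqref{eq:lap} has a unique solution $\widehat u(s)\in H_0^1(\Omega)$, which is holomorphic in this sector. For each $\epsilon>0$ it satisfies
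\begin{equation}\label{eq:bound}
\|\widehat u(s)\|_{H^1}\le\frac{C_\epsilon|s|}{\cos(\alpha_J\theta/2)}\max\big(1,e^{-T_1\operatorname{Re}s}\big),\qquad|s|\ge\epsilon .
\end{equation}
For $\operatorname{Re}s\ge1$ the cosine is at least $1/|s|$, so $\|\widehat u(s)\|_{H^1}\le C|s|^2$. Hence $\widehat u$ is the Laplace transform of
\[
u=\partial_t^4z,\qquad z(t)=\frac1{2\pi i}\int_{\operatorname{Re}s=1}e^{st}s^{-4}\widehat u(s)\dd s,
\]
where $z$ is continuous and vanishes for $t\le0$. Uniqueness follows from the injectivity of the transform.

If $\alpha_J<2$, choose $\theta_1\in(\pi/2,\theta_0)$. For $t>T_1$, estimate \eqref{eq:bound} allows us to move the contour to the rays $1+re^{\pm i\theta_1}$, $r\ge0$. The new integral converges locally uniformly for complex $t$ with $|\arg(t-T_1)|<\theta_1-\pi/2$. This proves the analyticity.
\end{proof}

\subsection{The low-frequency expansion}

From here to the end of the section, $s>0$ is small and all functions are real. Let $G_\lambda$, $\lambda=\kappa^2$, $\kappa>0$, be the decaying fundamental solution of $\lambda-\Delta$ in $\R^d$. The series for the modified Bessel functions \cite[\S\S10.25, 10.27, 10.31]{DLMF} give
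\begin{equation}\label{eq:G}
G_\lambda=E_\lambda+\sigma(\kappa)H_\lambda,\qquad H_\lambda(x)=\int_{\mathbb S^{d-1}}e^{\kappa\omega\cdot x}\dd\omega,\qquad
\sigma(\kappa)=\begin{cases}c_d\kappa^{d-2},&d\text{ odd},\\ c_d\kappa^{d-2}\log\kappa,&d\text{ even}.\end{cases}
\end{equation}
Here $c_d\ne0$ and $c_2=-1/(4\pi^2)$. The functions $E_\lambda$ and $H_\lambda$ are entire in $\lambda$ with values in $L^1_{\rm loc}(\R^d)$, and they satisfy $(\lambda-\Delta)E_\lambda=\delta$ and $(\lambda-\Delta)H_\lambda=0$.

Let $X$ and $X_K$ be the spaces of elements of $H^{-1}(\R^d)$ supported in $\overline{B_R}$ and in $K$, respectively, and let $Y=H^1(B)$. Convolutions with $E_\lambda$ and $H_\lambda$ are entire families of operators from $X$ to $H^{-1}_{\rm loc}$. By interior elliptic regularity they are also entire with values in $\cL(X,Y)$. We use the same letters for kernels and operators.

We take $\lambda=p(s)$ and write $\sigma$ for $\sigma(\sqrt{p(s)})$. Then $p=s^\beta q$, where $q$ has a positive limit at $0$, and
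\begin{equation}\label{eq:sigma}
\sigma=\begin{cases}
c_d\,s^{\beta/2}\,q^{1/2}p^{(d-3)/2},&d\text{ odd},\\[2pt]
\tfrac12c_d\,(\log q-\beta L)\,p^{(d-2)/2},&d\text{ even}.
\end{cases}
\end{equation}
By Lemma \ref{lem:S}, $G_p\in\cS(\cL(X,Y))$, and its norm is $O(L)$.

To handle a rough obstacle, we impose the boundary condition through a density in $X_K$, as in \cite{CC}. The spaces $X_K$ and $H_0^1(\Omega)$ are annihilators of each other. Define $\gamma:Y\to X_K'$ by $\langle\gamma y,\nu\rangle=\langle\nu,\chi y\rangle$. Then
\[
Y_K:=\ker\gamma=\{y\in Y:\chi y\in H_0^1(D)\}.
\]

\begin{proposition}\label{prop:exp}
Let $f\in\cS(L^2(\Omega\cap B_R))$, and let $w(s)\in H_0^1(\Omega)$ solve $(P(\cdot,s)-\Delta)w(s)=f(s)$ in $\Omega$. Then $w|_B\in\cS(Y_K)$.
\end{proposition}

\begin{proof}
Consider $S(s)=\gamma G_{p(s)}:X_K\to X_K'$, which belongs to $\cS$. If $p(s)\le1$, Plancherel's theorem gives
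\begin{equation}\label{eq:coer}
\langle S\nu,\nu\rangle=(2\pi)^{-d}\int_{\R^d}\frac{|\mathcal F\nu(\xi)|^2}{|\xi|^2+p(s)}\dd\xi\ge\|\nu\|_{H^{-1}}^2 .
\end{equation}
Thus $S$ is invertible and $\|S^{-1}\|\le1$. We claim that $S^{-1}$ belongs to $\cS$.

For $d\ge3$, the operator $S$ tends to $\gamma E_0$, which is coercive by \eqref{eq:coer}. Lemma \ref{lem:S}(iii) then proves the claim.

For $d=2$, put $e=\gamma1$, $Q\nu=\langle e,\nu\rangle e$ and $\ell(s)=-\frac1{4\pi}\log p(s)$. By \eqref{eq:G},
\[
S(s)-\gamma E_0-\ell(s)Q\to0\quad\text{as }s\to0^+.
\]
By \eqref{eq:coer}, we can fix $\ell_0=\ell(s_0)$, with $s_0$ small, such that $\gamma E_0+\ell_0Q$ is coercive. This operator is the limit of $S_1=S-(\ell-\ell_0)Q$, so $S_1^{-1}\in\cS$. Moreover,
\[
S^{-1}=S_1^{-1}-\frac{(\ell-\ell_0)\,S_1^{-1}QS_1^{-1}}{1+(\ell-\ell_0)\langle e,S_1^{-1}e\rangle}.
\]
The denominator is at least $1$ for small $s$, and the claim again follows from Lemma \ref{lem:S}.

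Now let $W=P-p$ in $\Omega$ and $W=0$ on $K$. It vanishes outside $\overline{B_R}$, so it defines an element of $\cS(\cL(Y,X))$ of size $O(s^{\alpha_1})$. In the whole space we have
\[
(p-\Delta)w=f-Ww+\nu\quad\text{for some }\nu(s)\in X_K .
\]
The condition $\gamma w=0$ gives $\nu=-S^{-1}\gamma G_p(f-Ww)$. Hence, in $Y$,
\[
(1+G^KW)w=G^Kf,\qquad G^K:=G_p-G_pS^{-1}\gamma G_p\in\cS(\cL(X,Y)).
\]
Since $\|G^KW\|=O(s^{\alpha_1}L^2)\to0$, one more application of Lemma \ref{lem:S} completes the proof.
\end{proof}

The next proposition is the central step. It shows that the singular part of $w$ solves the equation without source, and that a radiating source cannot suppress it.

\begin{proposition}\label{prop:sing}
In Proposition \ref{prop:exp}, suppose that $f$ is $\Lambda$-regular for a subgroup $\Lambda$ containing $\alpha_1,\dots,\alpha_J$. Let $v=\Pi(w|_B)\in\cS(Y_K)$.
\begin{itemize}
\item[\rm(i)] We have $(P-\Delta)v=0$ in $D$. If $v\ne0$, then its leading coefficient $h\in Y_K$ is harmonic in $D$, and $h\ne0$ almost everywhere in $D$.
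\item[\rm(ii)] Suppose that $d$ is even or $\beta/2\notin\Lambda$. If $v=0$, then $w(s)=0$ outside $\overline{B_R}$ for all small $s>0$.
\end{itemize}
\end{proposition}

\begin{proof}
The family $P-\Delta:Y\to H^{-1}(D)$ is $\Lambda$-regular. By \eqref{eq:Pi}, $(P-\Delta)v=\Pi f=0$. Suppose $v\neq0$. Divide the equation by the leading monomial of $v$ and let $s\to0$. Since $P\to0$ in $L^\infty$, we obtain $\Delta h=0$ in $D$. Now $h$ is a nonzero element of $Y_K$, and it vanishes almost everywhere on $K$. So $h$ is a nonzero real analytic function on the connected set $D$. This proves (i).

For (ii), assume that $w|_B$ is $\Lambda$-regular, and put $\mu=(p-\Delta)w$ in $\R^d$. This distribution lies in $X$ and equals $\chi(p-\Delta)(w|_B)$. Hence $\mu$ is a $\Lambda$-regular element of $\cS(X)$. The germs $p$, $q$, $E_p$ and $H_p$ are $\Lambda$-regular too. Applying $\Pi$ to the identity $w=E_p\mu+\sigma H_p\mu$ gives
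\[
0=(\Pi\sigma)\,H_p\mu\quad\text{in }B .
\]
By \eqref{eq:sigma}, $\Pi\sigma=-\frac12c_d\beta L\,p^{(d-2)/2}$ if $d$ is even, and $\Pi\sigma=\sigma$ if $d$ is odd and $\beta/2\notin\Lambda$. In both cases $\Pi\sigma$ has no zeros. Thus, for every small $s$ and with $\kappa=\sqrt{p(s)}$,
\[
\int_{\mathbb S^{d-1}}e^{\kappa\omega\cdot x}\,\langle\mu(s),e^{-\kappa\omega\cdot y}\rangle\dd\omega=0,\qquad x\in B .
\]
The left side is the Fourier--Laplace transform of a measure on the sphere. That measure must vanish, so
\begin{equation}\label{eq:far}
\langle\mu(s),e^{-\kappa\omega\cdot y}\rangle=0\quad\text{for all }\omega\in\mathbb S^{d-1}.
\end{equation}
Integrate \eqref{eq:far} against a spherical harmonic $\mathcal Y$ of degree $n$. By the Funk--Hecke formula, $\mu(s)$ annihilates
\[
|y|^{1-d/2}I_{n+d/2-1}(\kappa|y|)\,\mathcal Y(y/|y|),
\]
where $I_{n+d/2-1}$ is the modified Bessel function. For $|x|>R$, the function $y\mapsto G_p(x-y)$ is annihilated by $\kappa^2-\Delta$ in $B_{|x|}$. It is therefore a series of such functions, converging locally uniformly with all derivatives. We conclude that $w(x,s)=\langle\mu(s),G_p(x-\cdot)\rangle=0$.
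\end{proof}

Convergence of the expansion matters in part (ii). An asymptotic expansion would give \eqref{eq:far} only up to an error that vanishes to infinite order at $s=0$.

\section{Proofs of the uniqueness results}\label{sec:proof}

We first show that one harmonic function determines the obstacle.

\begin{lemma}\label{lem:obst}
Let $K^1,K^2$ be obstacles. For $k=1,2$, let $h^k\in Y_{K^k}$ be real, nonzero, and harmonic in $D^k=B\setminus K^k$. If $h^1=h^2$ on a nonempty open subset of $B\setminus\overline{B_R}$, then $K^1=K^2$.
\end{lemma}

\begin{proof}
Let $O$ be the component of $D^1\cap D^2$ that contains the shell $B\setminus\overline{B_R}$. By analyticity, $h^1=h^2$ in $O$. Put $y_k=\chi h^k\in H_0^1(D^k)$.

The functions $\min(y_1^+,y_2^+)$ and $\min(y_1^-,y_2^-)$ belong to $H_0^1(D^1\cap D^2)$. To see this, approximate $y_k$ by test functions in $D^k$ and use the continuity of the lattice operations in $H^1$. Next, multiplication by the indicator $1_O$ maps $H_0^1(D^1\cap D^2)$ to $H_0^1(O)$ and commutes with the gradient, because this is so for test functions. Since $y_1=y_2$ in $O$, it follows that
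\[
1_Oy_1=1_O\min(y_1^+,y_2^+)-1_O\min(y_1^-,y_2^-)\in H_0^1(O),\qquad\nabla(1_Oy_1)=1_O\nabla y_1 .
\]
Hence $z=y_1-1_Oy_1$ lies in $H_0^1(D^1)$. As $\chi=1$ near $B\setminus O$, we have $z=1_{B\setminus O}h^1$ and $\nabla z=1_{B\setminus O}\nabla h^1$. Testing $\Delta h^1=0$ with $z$ gives
\[
0=\int_B\nabla h^1\cdot\nabla z\dd x=\int_B|\nabla z|^2\dd x .
\]
So $z=0$, and in particular $h^1=0$ almost everywhere on $K^2$. The function $h^1$ vanishes on no nonempty open subset of $D^1$, so the interior of $K^2$ is contained in $K^1$. Taking closures gives $K^2\subset K^1$. The reverse inclusion follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If the window is bounded, Proposition \ref{prop:an} extends \eqref{eq:data} to all $t>T_1$. In every case, therefore, $(u^1-u^2)|_U$ is an $L^2(U)$-valued distribution with compact support in time. Its Laplace transform is entire, and hence $\Lambda$-regular because $1\in\Lambda$.

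By \eqref{eq:supp}, the functions $\widehat F^k$ are entire. So the right-hand sides $g^k$ in \eqref{eq:P} are $\Lambda$-regular, and Propositions \ref{prop:exp} and \ref{prop:sing} apply to $\widehat u^k$. The singular parts $v^k=\Pi(\widehat u^k|_B)$ then satisfy
\begin{equation}\label{eq:v}
v^1=v^2\quad\text{in }U .
\end{equation}

Relabel the tuples so that $d$ is even or $\beta^1/2\notin\Lambda$. If $v^1$ were zero, Proposition \ref{prop:sing}(ii) would give $\widehat u^1(s)|_U=0$ for small $s>0$, and then for $\operatorname{Re}s>0$ by holomorphy. This contradicts \eqref{eq:data}. Hence $v^1\ne0$.

By Proposition \ref{prop:sing}(i), the leading coefficient $h^1$ of $v^1$ has nonzero restriction to $U$. So \eqref{eq:v} shows that $v^2\ne0$, and the leading coefficient $h^2$ of $v^2$ has nonzero restriction to $U$ for the same reason. Comparing leading terms in \eqref{eq:v}, we find that $v^1$ and $v^2$ have the same leading monomial and that $h^1=h^2$ in $U$. Lemma \ref{lem:obst} now gives $K^1=K^2$.

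Finally, $p^1v^1=\Delta v^1=\Delta v^2=p^2v^1$ in $U$, and $v^1(s)|_U\ne0$ for small $s$. Hence $p^1=p^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:single}(i)]
For a single-term equation, $\beta^k$ is the order itself and is determined by $p^k$. So it suffices to show that if $\beta^1,\beta^2\in2\Lambda$, then both lie in $\mathcal E$. The group $\Lambda=\Z+\beta^1\Z+\beta^2\Z$ is isomorphic to $\Z^r$ for some $r\ge1$, so $\Lambda/2\Lambda\cong(\Z/2\Z)^r$. If $\beta^1,\beta^2\in2\Lambda$, this quotient is generated by the class of $1$. Hence $r=1$ and $1\notin2\Lambda$. This means that $\Lambda=n^{-1}\Z$ with $n$ odd, and so $\beta^1,\beta^2\in\mathcal E$.
\end{proof}

For Theorem \ref{thm:pat} we need to know that a nonzero spatial source radiates. The argument is taken from the proof of \cite[Theorem 2.1]{HKZ}.

\begin{lemma}\label{lem:rad}
Let $J=1$ and $f\in L^2(\Omega\cap B_R)$, and let $w(s)\in H_0^1(\Omega)$ solve $(s^\alpha\rho-\Delta)w(s)=f$. If $w(s)=0$ outside $\overline{B_R}$ for all small $s>0$, then $f=0$.
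\end{lemma}

\begin{proof}
Let $A=-\rho^{-1}\Delta$ be the self-adjoint operator on $L^2(D;\rho\dd x)$ with form domain $H_0^1(D)$. It has compact resolvent. By assumption $w(s)\in H_0^1(D)$, so $w(s)=(s^\alpha+A)^{-1}(f/\rho)$. The meromorphic function $\lambda\mapsto(\lambda+A)^{-1}(f/\rho)$ therefore vanishes on $B\setminus\overline{B_R}$, and so do its residues. These residues are the projections of $f/\rho$ onto the eigenspaces of $A$. By unique continuation for the Laplacian with a bounded potential, they vanish in the connected set $D$. Hence $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pat}]
In case (a) put $f^k=\rho^k\varphi^k$. In both cases, let $w^k(s)\in H_0^1(\Omega^k)$ solve $(s^\alpha\rho^k-\Delta)w^k=f^k$. Then $\widehat u^k=s^{\alpha-1}w^k$ in case (a), and $\widehat u^k=\widehat\eta(s)w^k$ in case (b).

The trace of $u^1-u^2$ on $\Sigma$ is supported at $t=0$, so its Laplace transform is a polynomial in $s$. The energy identity gives $\|w^k\|_{L^2}\le Cs^{-\alpha}$ and $\|\nabla w^k\|_{L^2}\le Cs^{-\alpha/2}$. Thus, as $s\to+\infty$, $\widehat u^k(s)$ stays bounded in $H^1$ and tends to zero in $L^2$. Its trace tends to zero in $L^2(\Sigma)$, and the polynomial vanishes. The zeros of $\widehat\eta$ are isolated, so $w^1=w^2$ on $\Sigma$ for all $s>0$.

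Outside $\overline{B_R}$ both functions are annihilated by $p(s)-\Delta$, and so they are real analytic. They therefore agree on all of $\partial B_{R_1}$. By uniqueness for the exterior Dirichlet problem they agree outside $B_{R_1}$, and by analyticity they agree outside $\overline{B_R}$.

We apply Proposition \ref{prop:sing} with $\Lambda=\alpha\Z$, which does not contain $\alpha/2$. The singular parts $v^k=\Pi(w^k|_B)$ agree in $B\setminus\overline{B_R}$, and $v^1\ne0$ by Proposition \ref{prop:sing}(ii) and Lemma \ref{lem:rad}. As in the proof of Theorem \ref{thm:main}, the two leading monomials coincide and the leading coefficients agree in the shell. Lemma \ref{lem:obst} gives $K^1=K^2$. The leading coefficients are then the same harmonic function $h$ in $D$.

The function $z=v^1-v^2$ belongs to $H_0^1(D)$, vanishes outside $\overline{B_R}$, and solves
\[
(s^\alpha\rho^2-\Delta)z=s^\alpha(\rho^2-\rho^1)v^1\quad\text{in }D .
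\]
Test this equation with $\chi v^2$, and the equation for $v^2$ with $z$. We obtain
\[
s^\alpha\int_D(\rho^2-\rho^1)v^1v^2\dd x=\int_D\big(\nabla z\cdot\nabla v^2+s^\alpha\rho^2zv^2\big)\dd x=0 .
\]
Dividing by $s^\alpha$ and by the square of the leading monomial, and letting $s\to0$, gives
\[
\int_D(\rho^2-\rho^1)h^2\dd x=0.
\]
Since $h\ne0$ almost everywhere in $D$, the inequality $\rho^1\le\rho^2$ forces $\rho^1=\rho^2$. Lemma \ref{lem:rad}, applied to $f^1-f^2$, then gives $f^1=f^2$.
\end{proof}

\section{Examples and discussions}\label{sec:ex}

\subsection{The exceptional orders}

For an exceptional order we construct a source in a shell that radiates only outward.

\begin{proof}[Proof of Theorem \ref{thm:single}(ii)]
Write $\alpha=2m/n$ with $n$ odd. For $s>0$ put $\kappa=s^{\alpha/2}$, so that $\kappa^n=s^m$. Choose a nonzero, nonnegative $\zeta\in C_c^\infty((R/2,R)\times(0,T_1))$, and set
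\[
F_0(r,t)=(\partial_t^m-\partial_r^n)\zeta(r,t),\qquad
w_0(r,s)=\frac1{2\kappa}\int_\R e^{-\kappa|r-y|}\widehat F_0(y,s)\dd y .
\]
Then $(s^\alpha-\partial_r^2)w_0=\widehat F_0$. Since $n$ is odd, integration by parts gives
\[
\int_\R e^{\pm\kappa y}\widehat F_0(y,s)\dd y=(s^m\pm\kappa^n)\int_\R e^{\pm\kappa y}\widehat\zeta(y,s)\dd y .
\]
Hence $w_0=0$ for $r\le R/2$, while $w_0$ is a positive multiple of $e^{-\kappa r}$ for $r\ge R$.

Let $\mathcal T=(r^{-1}\partial_r)^{(d-1)/2}$. On functions of $r=|x|>0$ we have $\Delta\mathcal T=\mathcal T\partial_r^2$. Put $F=\mathcal TF_0$. The function $\mathcal Tw_0$ is smooth, decays exponentially, vanishes in $B_{R/2}$, and satisfies $(s^\alpha-\Delta)\mathcal Tw_0=\widehat F$. It therefore solves \eqref{eq:lap} for every $K$ and $\rho$ in the statement. So $\widehat u=\mathcal Tw_0$ for $s>0$, and $u$ does not depend on $K$ or $\rho$.

The function $\mathcal Te^{-\kappa r}$ has no zeros for $r>0$, so $u|_U\ne0$. As $F$ vanishes for $t$ near $0$, so does $u$, and the record for $I=(0,\infty)$ is nonzero.

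Finally, let $\alpha<2$ and suppose that $u$ vanishes on $U\times I$ for some window $I$. By Proposition \ref{prop:an}, $u|_U$ has compact support in time. Then both $\widehat u|_U$ and $\Delta\widehat u|_U=s^\alpha\widehat u|_U$ extend to entire functions. This is impossible, since $\widehat u|_U\ne0$ and $\mathcal E\cap(0,2)$ contains no integer.
\end{proof}

\subsection{Further examples}

The first example displays the harmonic function used in the proofs.

\begin{example}
Consider the heat equation with $d=3$, $\rho=1$, $K=\overline{B_a}$, $F=0$ and radial $\varphi$. For $r=|x|>R$ and $\kappa=s^{1/2}$,
\[
\widehat u=\frac{e^{-\kappa(r-a)}}{\kappa r}\int_a^R\sinh(\kappa(y-a))\,y\varphi(y)\dd y
=\frac Mr-M\Big(1-\frac ar\Big)s^{1/2}+O(s),
\]
where $M=\int_a^R(y-a)y\varphi(y)\dd y$. The regular term $M/r$ could equally come from a source without any obstacle. If $M\ne0$, the leading singular coefficient is a multiple of $1-a/r$, which reveals $a$. If $M=0$ and $\varphi\not\equiv0$, Proposition \ref{prop:sing} and Lemma \ref{lem:rad} guarantee that a singular term appears later in the series.
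\end{example}

The second shows why obstacles are required to be the closures of their interiors.

\begin{example}
Let the coefficients be even and the data be odd in $x_1$. The solution without obstacle is odd in $x_1$, so it vanishes on $\{x_1=0\}$. A flat Dirichlet screen in this hyperplane leaves it unchanged.
\end{example}

The Laplacian in \eqref{eq:main} cannot be replaced by an unknown anisotropic operator. Indeed, a diffeomorphism equal to the identity outside $B_R$ moves the obstacle and preserves the record. Our results are also limited in three respects. They give no stability estimate. They do not determine the medium, except under the ordering in Theorem \ref{thm:pat}. Finally, they do not cover sound-hard obstacles, for which the leading singular coefficient may be constant and then says nothing about the boundary.

\end{document}
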